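\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\OO{\mathcal{O}}
\def\CC{\mathcal{C}}
\def\EE{\mathcal{E}}
\def\A{\mathfrak{A}}
\def\SS{\mathfrak{S}}
\def\Br{\mathrm{Br}}
\def\Cl{\mathrm{Cl}}
\def\Sing{\mathrm{Sing}}
\def\Sym{\mathrm{Sym}}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{Double quadrics with icosahedral symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Przyjalkowski and Shramov on the
classification and non-rationality of three-dimensional double quadrics with
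an action of the icosahedral group. All computations are done by hand.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is \emph{double quadrics}, by which we mean double
covers of a smooth quadric in $\P^4$ whose branch surface is cut out by a
quartic. Iskovskikh~\cite{Is} proved that smooth double quadrics are
non-rational, and Shramov~\cite{Sh} extended this to $\Q$-factorial nodal
ones. Double quadrics with an action of the icosahedral group $\A_5$ arise in
the study of the Cremona group, see~\cite[Examples~1.3.6 and~1.3.7]{CS}.
Przyjalkowski and Shramov~\cite{PS} classified them and showed that almost all
of them are non-rational. Our aim is to give a simpler proof of their theorem.

Let $\sigma_k$ denote the sum of the $k$-th powers of a collection of
variables. In the weighted projective space $\P(1^6,2)$ with coordinates
$x_1,\ldots,x_5,s,u$, define the threefold $X_{\mu,\nu}$ by
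\begin{equation}\label{eq:family}
\sigma_1(x)=0,\quad \sigma_2(x)=s^2,\quad
u^2=f_{\mu,\nu}=\sigma_4(x)+4\mu s\sigma_3(x)+\nu s^4.
\end{equation}
The group $\A_5$ acts on it by permuting the $x_i$. In $\P(1^6,2)$ with
coordinates $y_1,\ldots,y_6,u$, define the threefold $X_{irr}$ by
\begin{equation}\label{eq:irr}
\sigma_1(y)=\sigma_2(y)=0,\quad u^2=\sigma_4(y).
\end{equation}
Here $\A_5\cong\mathrm{PSL}_2(\mathbf{F}_5)$ permutes the $y_i$ as the six
points of $\P^1(\mathbf{F}_5)$.

\begin{theorem}[{\cite[Theorem~1.2]{PS}}]\label{theorem:main}
The following assertions hold.
\begin{itemize}
\item[(i)] Every double quadric with at most isolated singularities and a
faithful action of $\A_5$ is equivariantly isomorphic either to $X_{\mu,\nu}$
for some $\mu,\nu\in\C$, or to $X_{irr}$.
\item[(ii)] For all but finitely many $(\mu,\nu)\in\C^2$, the threefold
$X_{\mu,\nu}$ is non-rational.
\item[(iii)] For very general $(\mu,\nu)\in\C^2$, the threefold $X_{\mu,\nu}$
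is not stably rational.
\item[(iv)] The threefold $X_{irr}$ is non-rational.
\end{itemize}
\end{theorem}

\begin{remark}
In~\cite{PS} the family~\eqref{eq:family} is written in the coordinates
\mbox{$x_i+s/\sqrt{-5}$}. The parameters used there differ from ours by an
invertible affine substitution.
\end{remark}

We rely on the same three general criteria as~\cite{PS}, due to Shramov, to
Voisin, and to Clemens and Griffiths. We also keep the division of labour
between them, and the easy assertion~(i) is proved in essentially the same
way. The work lies in verifying the hypotheses of the criteria. This is the
part that we simplify, and no result of~\cite{PS} is used.

First, the proof in~\cite{PS} rests on a table of $26$ singular strata, with a
computation of the Hessians and the defect for each of them. We fix $\mu$ and
treat $-\nu$ as a critical value. The coordinates of a critical point are
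roots of one cubic polynomial, a familiar device for symmetric hypersurfaces
(see~\cite{vS}, and cf.~\cite[Lemma~4.3]{PS}). In terms of these roots a single
formula covers all the Hessians, and $\Q$-factoriality is checked with
products of at most three linear forms. No table is needed.

Second, assertion~(iii) is obtained in~\cite[\S5]{PS} from a quadric bundle
attached to a determinantal quartic, through an analysis of its smoothness and
the Lefschetz theorem. We use the same quartic, but write the Brauer class as
a sum of symbols in five linear forms. It is non-zero because the threefold is
factorial and the number five is odd.

Third, assertion~(iv) is deduced in~\cite[\S6]{PS} by degeneration from
Beauville's result on $\SS_6$-invariant quartics~\cite{Be13}, whose proof
includes a computer calculation of the defect. Cheltsov, Kuznetsov and
Shramov~\cite{CKS} found another proof, based on small resolutions of the
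Coble fourfold, conic bundles and Prym varieties. We keep Beauville's
concluding argument, but find the tangent space of the intermediate Jacobian
directly, by evaluating four cubic forms at one point.

The paper is organized as follows. In~\S\ref{section:preliminaries} we state
the three criteria and relate the cohomology of a double quadric to the cubics
through its nodes. In~\S\ref{section:representations} we prove
Theorem~\ref{theorem:main}(i). In~\S\ref{section:permutation} we describe the
singularities of $X_{\mu,\nu}$ and prove Theorem~\ref{theorem:main}(ii) away
from one curve in the plane of parameters. In~\S\ref{section:AM} we prove
Theorem~\ref{theorem:main}(iii). In~\S\ref{section:irreducible} we prove
Theorem~\ref{theorem:main}(iv) and deal with the remaining curve.

\subsection*{Notation and conventions}
All varieties are complex. A \emph{node} is an ordinary double point, and a
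variety is \emph{nodal} if it has no other singularities; smooth varieties are
allowed. For a double quadric we write $\tau\colon X\to Q$ for the double
cover and $S\subset Q$ for the branch surface. The singular points of $X$
correspond to those of $S$, and nodes correspond to nodes. The hyperplane
class of $Q$ and its pull-backs are denoted by $H$. A \emph{cubic} is an
element of the $30$-dimensional space $H^0(Q,\OO_Q(3))$. ``Very general''
means outside countably many proper Zariski closed subsets.

\section{Preliminaries}
\label{section:preliminaries}

We begin with the criteria of non-rationality.

\begin{theorem}[{\cite[Theorem~1.1]{Sh}}]\label{theorem:rigid}
A $\Q$-factorial nodal double quadric is birationally rigid, and in particular
non-rational.
\end{theorem}

\begin{theorem}[{\cite{Vo}, as stated in \cite[Proposition~1]{Be16}}]
\label{theorem:Voisin}
Let $\mathcal{X}\to B$ be a flat projective morphism to a smooth variety, with
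smooth generic fiber. Suppose that some fiber is nodal and has a resolution
$Y$ such that $H^3(Y,\Z)$ has non-zero torsion. Then a very general fiber is
not stably rational.
\end{theorem}

Let $Y$ be a smooth projective threefold with $h^{1,0}=h^{3,0}=0$. Its
intermediate Jacobian $J(Y)$ is a principally polarized abelian variety with
tangent space $H^2(Y,\Omega^1_Y)$. Products of Jacobians of curves always
carry the product polarization.

\begin{theorem}\label{theorem:CG}
If $Y$ is rational, then $J(Y)$ is a product of Jacobians of curves. In a
smooth projective family of threefolds with $h^{1,0}=h^{3,0}=0$, the latter
property defines a Zariski closed subset of the base.
\end{theorem}

The first assertion is~\cite[Corollary~3.26]{CG}. The second holds because
products of Jacobians form a closed subset of the moduli space~\cite{Ho} and
the period map is algebraic~\cite{Bo}; cf.~\cite[Lemme~5.6.1]{Be77}.

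The next lemma is a version of the computations of Clemens~\cite{Cl} and
Cynk~\cite{Cy}. We include a proof, since we need to keep track of a group
action.

\begin{lemma}\label{lemma:cubics}
Let $X$ be a nodal double quadric, and let $\tilde X$ be the blow up of its
nodes. Put $\Sigma=\Sing(S)$, and let $\CC_\Sigma$ be the space of cubics
vanishing on $\Sigma$.
\begin{itemize}
\item[(i)] One has $H^i(\tilde X,\OO_{\tilde X})=0$ for $i>0$, and
$H^2(\tilde X,\Omega^1_{\tilde X})\cong\CC_\Sigma^\vee$. This isomorphism is
equivariant for any non-abelian simple group acting on $X$.
\item[(ii)] If $\Sigma$ imposes independent conditions on cubics, then $X$ is
$\Q$-factorial, and $H^2\cdot D$ is divisible by $4$ for every Weil divisor
$D$ on $X$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\pi\colon\tilde Q\to Q$ be the blow up of $\Sigma$, with exceptional
divisor~$E$, and put $L=2H-E$. The proper transform $\tilde S\sim 2L$ of $S$
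is smooth, and $\tilde X$ is the double cover of $\tilde Q$ branched over it.
By~\cite[Lemma~3.16]{EV}, the direct images of $\OO_{\tilde X}$ and
$\Omega^1_{\tilde X}$ on $\tilde Q$ are
$$
\OO_{\tilde Q}\oplus\OO_{\tilde Q}(-L)
\quad\text{and}\quad
\Omega^1_{\tilde Q}\oplus\Omega^1_{\tilde Q}(\log\tilde S)(-L).
$$
Since $R\pi_*\OO_{\tilde Q}(E)=\OO_Q$, the first sheaf has no higher
cohomology.

All cohomology groups of $\Omega^1_{\P^2}(-1)$ and of
$\Omega^1_Q(1)\cong T_Q(-1)$ vanish, by the Euler and conormal sequences. By
Serre duality the same is true for $\Omega^1_Q(-2)$. Hence it is true for the
middle term of the exact sequence
$$
0\to\pi^*\big(\Omega^1_Q(-2)\big)(E)\to\Omega^1_{\tilde Q}(-L)
\to\Omega^1_E(-1)\to 0.
$$
We have $H^2(\tilde Q,\Omega^1_{\tilde Q})=0$ and $K_{\tilde S}\sim H$, so the
residue sequence
$$
0\to\Omega^1_{\tilde Q}(-L)\to\Omega^1_{\tilde Q}(\log\tilde S)(-L)
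\to\OO_{\tilde S}(-L)\to 0
$$
gives
$$
H^2(\tilde X,\Omega^1_{\tilde X})\cong H^2\big(\OO_{\tilde S}(-L)\big)
\cong H^0\big(\OO_{\tilde S}(3H-E)\big)^\vee\cong\CC_\Sigma^\vee.
$$
The last step uses that $S$ is normal and $H^0(\OO_Q(3))\cong H^0(\OO_S(3))$.
These maps are natural up to the choice of a linearization of a line bundle,
and for a group without non-trivial characters a linearization is unique.
This proves~(i).

Put $n=|\Sigma|$. The topological Euler characteristic of $\tilde Q$ is
$4+2n$. That of $\tilde S$ is $64$ by Noether's formula, because
$\chi(\OO_{\tilde S})=6$ and $K_{\tilde S}^2=8$. Thus the Picard rank $\rho$
of $\tilde X$ satisfies
$$
2+2\rho-2\dim\CC_\Sigma=2(4+2n)-64.
$$
If $\dim\CC_\Sigma=30-n$, then $\rho=n+1$, so that the class group $\Cl(X)$
has rank one. Hence any Weil divisor $D$ satisfies $D\sim_{\Q}rH$ with
$r\in\Q$. The local class group of a threefold node has no torsion, so $D$ is
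Cartier. Therefore $4r^3=D^3$ is an integer, which forces $r\in\Z$. As
$H^2\cdot D=4r$, this proves~(ii).
\end{proof}

\section{Representations}
\label{section:representations}

Let $I$, $W_3$, $W_3'$, $W_4$, $W_5$ be the irreducible representations of
$\A_5$, where $I$ is trivial and the subscripts are the dimensions.

\begin{proof}[Proof of Theorem~\ref{theorem:main}(i)]
Let $X$ be as in the theorem, and put $V=H^0(X,-K_X)$. The group $\A_5$ acts
on the anticanonical ring
$$
\bigoplus_{k\ge 0}H^0(X,-kK_X)=\Sym(V)[u]/(q,\,u^2-f),
$$
where $q$ is a non-degenerate quadratic form and $f$ is a quartic form. The
action preserves the subring generated by $V$, so it commutes with the Galois
involution $u\mapsto -u$. Thus it preserves the lines $\C q$ and $\C u$. As
$\A_5$ has no non-trivial characters, $q$ and $u$ are invariant, and after
averaging so is $f$. In particular, the five-dimensional representation $V$ is
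non-trivial. There are three cases.

Suppose that $V$ is $I\oplus I\oplus W_3$ or $I\oplus I\oplus W_3'$. The
invariants of the icosahedral group in three variables are generated by a
quadratic form $r$ and forms of degrees $6$, $10$, $15$. So $q$ and $f$ are
polynomials in $r$ and a basis $s,t$ of $I\oplus I$. Since $q$ involves $r$,
the form $f$ is congruent modulo $q$ to a quartic in $s,t$. Then $S$ is
singular along the conic $s=t=0$, contrary to the assumption.

Suppose that $V\cong I\oplus W_4$. Then $V$ is spanned by an invariant $s$ and
by $x_1,\ldots,x_5$ with $\sigma_1(x)=0$. An $\A_5$-invariant polynomial in
the $x_i$ of degree less than $10$ is symmetric. So after rescaling we have
$q=\sigma_2(x)-s^2$ and
$$
f\equiv\kappa\sigma_4(x)+4\mu s\sigma_3(x)+\nu s^4 \pmod q.
$$
If $\kappa=0$, then $S$ is singular along the curve $s=\sigma_3(x)=0$. Hence
$\kappa\neq 0$, and rescaling $u$ gives~\eqref{eq:family}.

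Finally, suppose that $V\cong W_5$. Then $V$ is spanned by $y_1,\ldots,y_6$
with $\sigma_1(y)=0$, permuted as in~\eqref{eq:irr}. On elements of orders
$1,2,3,5$ the character of $\Sym^2(V)$ takes the values $15,3,0,0$, and that
of $\Sym^4(V)$ takes the values $70,6,-2,0$. So the spaces of invariants have
dimensions $(15+45)/60=1$ and $(70+90-40)/60=2$. They are spanned by
$\sigma_2(y)$ and by $\sigma_2(y)^2,\sigma_4(y)$, respectively. This
gives~\eqref{eq:irr}.
\end{proof}

\section{The permutation representation}
\label{section:permutation}

Let $Q$ be the quadric $\sigma_1(x)=\sigma_2(x)-s^2=0$, and let
$S_{\mu,\nu}\subset Q$ be the surface $f_{\mu,\nu}=0$. Our first lemma
describes its section by the hyperplane $s=0$, and also the branch surface of
$X_{irr}$. Let $\omega$ be a primitive cube root of unity.

\begin{lemma}\label{lemma:real}
Let $Z_n\subset\P^{n-1}$ be given by $\sigma_1=\sigma_2=\sigma_4=0$. Then
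$Z_5$ is a smooth curve, and $\Sing(Z_6)$ is the $\SS_6$-orbit $\Xi$ of the
point
$$
P_0=(1:\omega:\omega^2:1:\omega:\omega^2).
$$
\end{lemma}

\begin{proof}
A point of $Z_n$ is singular if and only if $d\sigma_4$ is a linear
combination of $d\sigma_1$ and $d\sigma_2$ there. This means that all its
coordinates are roots of one polynomial
$t^3+\lambda_1t+\lambda_0=(t-a)(t-b)(t-c)$. The points of $\Xi$ lie on $Z_6$
and have this property. Conversely, let $a,b,c$ occur $k,l,m$ times among the
coordinates of a singular point, where $k+l+m=n$. Then
$$
a+b+c=ka+lb+mc=0.
$$
Unless $k=l=m$, these are two independent equations with real coefficients. In
that case the point is real, which contradicts $\sigma_2=0$. So $n\ne 5$. For
$n=6$ we get $a+b+c=a^2+b^2+c^2=0$, and the point lies in~$\Xi$.
\end{proof}

Thus $S_{\mu,\nu}$ is smooth along $s=0$, and we may put $s=1$. The singular
points of $S_{\mu,\nu}$ are the critical points, with critical value $-\nu$,
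of the function $\varphi_\mu=\sigma_4+4\mu\sigma_3$ on the affine quadric
$$
Q^o=\{\sigma_1=0,\ \sigma_2=1\}\subset\C^5.
$$
By Lagrange's rule, a point $P\in Q^o$ is critical if and only if all its
coordinates are roots of one polynomial
$$
p(t)=t^3+3\mu t^2+\lambda_1t+\lambda_0=(t-a)(t-b)(t-c).
$$
So, up to permutation, the critical points are exactly the points
$$
P=(\underbrace{a,\ldots,a}_{k},\underbrace{b,\ldots,b}_{l},
\underbrace{c,\ldots,c}_{m}),\qquad k\ge l\ge m\ge 0,
$$
such that
\begin{equation}\label{eq:system}
a+b+c=-3\mu,\quad ka+lb+mc=0,\quad ka^2+lb^2+mc^2=1.
\end{equation}
We call $(k,l,m)$ the \emph{type} of the solution. Since $k=5$ is impossible,
the types are
\begin{equation}\label{eq:types}
(4,1,0),\quad (3,2,0),\quad (3,1,1),\quad (2,2,1).
\end{equation}

\begin{lemma}\label{lemma:node}
If $a,b,c$ are distinct, then the critical point $P$ is non-degenerate. In
other words, it is a node of the surface $S_{\mu,\nu}$ passing through it.
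\end{lemma}

\begin{proof}
Let $\Phi$ be a primitive of $4p$. On $Q^o$ the function $\varphi_\mu$ differs
by a constant from $\sum\Phi(x_i)$, and $P=(x_1,\ldots,x_5)$ is a critical
point of the latter function on the whole of $\C^5$. So the Hessian of
$\varphi_\mu$ is the restriction of the non-degenerate form
$4\sum p'(x_i)v_i^2$ to the tangent space
$$
\sum v_i=\sum x_iv_i=0.
$$
This restriction is non-degenerate if and only if the dual form is
non-degenerate on the span of $(1,\ldots,1)$ and $(x_1,\ldots,x_5)$. Up to a
non-zero constant, the Gram determinant of these two vectors is
$$
\sum_{i<j}\frac{(x_i-x_j)^2}{p'(x_i)p'(x_j)}
=\frac{kl(a-b)+lm(b-c)+mk(c-a)}{(a-b)(b-c)(c-a)}.
$$
For the types~\eqref{eq:types} the numerator equals $4(a-b)$, $6(a-b)$,
$2(c-b)$ and $2(a-b)$, respectively.
\end{proof}

\begin{proposition}\label{proposition:one-orbit}
A general surface $S_{\mu,\nu}$ is smooth. There is a finite set
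$\EE\subset\C^2$ such that for $(\mu,\nu)\notin\EE$ the set
$\Sing(S_{\mu,\nu})$ is either empty, or the $\SS_5$-orbit of one point $P$
with distinct $a,b,c$. Each of the types~\eqref{eq:types} occurs for some
$(\mu,\nu)\notin\EE$.
\end{proposition}

\begin{proof}
For the first two types, the system~\eqref{eq:system} gives four points that
do not depend on $\mu$:
\begin{equation}\label{eq:two-values}
\pm\tfrac{1}{\sqrt{20}}(1,1,1,1,-4),\qquad
\pm\tfrac{1}{\sqrt{30}}(2,2,2,-3,-3).
\end{equation}
For the types $(3,1,1)$ and $(2,2,1)$ it reads, respectively,
\begin{align*}
a&=\tfrac32\mu, & b+c&=-3a, & b^2+c^2&=1-3a^2;\\
c&=-6\mu, & a+b&=-\tfrac12c, & a^2+b^2&=\tfrac12(1-c^2).
\end{align*}
Each line determines one orbit. So for every $\mu$ the critical points form
six orbits, some of which may coincide. The values of $\varphi_\mu$ on them
are polynomials in $\mu$. Putting $\mu=0$, we find that their constant terms
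are
$$
\tfrac{13}{20},\quad\tfrac{13}{20},\quad\tfrac{7}{30},\quad\tfrac{7}{30},
\quad\tfrac12,\quad\tfrac14.
$$
For two opposite points in~\eqref{eq:two-values}, the coefficients
$4\sigma_3(P)$ of $\mu$ are opposite and non-zero. Hence the six polynomials
are distinct, and so are their values at all but finitely many $\mu$.

If two of the numbers $a,b,c$ coincide, then $P$ is a permutation of one of
the points~\eqref{eq:two-values}, and $a,b,c$ are among its coordinates. Since
$-3\mu=a+b+c$, this also happens for only finitely many $\mu$. Let $\EE$
consist of the pairs $(\mu,\nu)$ such that $\mu$ is one of these finitely many
exceptional values of either kind, and $-\nu$ is a critical value of
$\varphi_\mu$.
\end{proof}

\begin{corollary}\label{corollary:factorial}
Let $(\mu,\nu)\notin\EE$, and suppose that $S_{\mu,\nu}$ has no singular point
of type $(2,2,1)$. Then $S_{\mu,\nu}$ is nodal, its nodes impose independent
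conditions on cubics, and $X_{\mu,\nu}$ is non-rational.
\end{corollary}

\begin{proof}
The surface is nodal by Lemma~\ref{lemma:node}. If it is singular, its
singular locus is the orbit of a point $P$ of the form $(a,a,a,a,b)$,
$(a,a,a,b,b)$ or $(a,a,a,b,c)$. The respective polynomials
$$
x_5-a,\qquad (x_4-a)(x_5-a),\qquad (x_4-a)(x_5-a)(x_5-b)
$$
are non-zero at $P$ and vanish on the rest of the orbit. By symmetry, the
nodes impose independent conditions on cubics. It remains to apply
Lemma~\ref{lemma:cubics}(ii) and Theorem~\ref{theorem:rigid}.
\end{proof}

\begin{remark}
By Lemma~\ref{lemma:node}, singular orbits of length $20$ or $30$ always
consist of nodes. So the eight pairs listed as non-nodal for such orbits in
Table~1 of the arXiv version of~\cite{PS} need not be set aside. This does not
affect the main theorem there.
\end{remark}

\section{Double covers of Artin--Mumford type}
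\label{section:AM}

In this section we construct a torsion class on one nodal member of the
family. The use of residues for this purpose goes back to~\cite{AM}
and~\cite{CTO}. For double solids, a relation between torsion and the divisor
class group was studied in~\cite{En}.

We need the following standard facts, see e.g.~\cite{CTS}. Let $Y$ be a smooth
projective variety with function field $K$. Every prime divisor $D\subset Y$,
with valuation $v=v_D$, has a residue homomorphism
$$
\partial_D\colon\Br(K)[2]\to\C(D)^*/\C(D)^{*2},
$$
which sends a quaternion symbol $(g,h)$ to $(g^{v(h)}h^{-v(g)})\vert_D$. Under
a finite extension of $K$, residues are pulled back and raised to the
ramification index. A class whose residues are all trivial lies in $\Br(Y)$.
If $H^2(Y,\OO_Y)=0$, then $\Br(Y)$ is isomorphic to the torsion subgroup of
$H^3(Y,\Z)$. Finally, a class that vanishes over $K(\sqrt f)$ equals $(f,g)$
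for some $g\in K^*$.

Choose $(\mu,\nu)\notin\EE$ such that the singular locus of $S=S_{\mu,\nu}$ is
the orbit of a point $P=(a,a,a,b,c)$. Put $X=X_{\mu,\nu}$. We keep $s=1$, and
regard $f=f_{\mu,\nu}$ and
$$
z_i=x_i-a,\qquad 1\le i\le 5,
$$
as elements of $K=\C(Q)$. Thus $\C(X)=K(\sqrt f)$.

\begin{lemma}\label{lemma:e4}
One has $f=-4e_4(z_1,\ldots,z_5)$, where $e_4$ is the fourth elementary
symmetric polynomial.
\end{lemma}

\begin{proof}
By Newton's identities, $-4e_4(z)=f_{\mu',\nu'}$ on $Q^o$ for some
$\mu',\nu'$. Each monomial of $e_4(z)$ contains at least two of $z_1,z_2,z_3$,
so $P$ is a singular point of $S_{\mu',\nu'}$. Since $P$ has three distinct
coordinates, \eqref{eq:system} gives $-3\mu'=a+b+c=-3\mu$. Then
$\nu'=-\varphi_\mu(P)=\nu$.
\end{proof}

\begin{proposition}\label{proposition:Brauer}
Let $\tilde X$ be the blow up of the nodes of $X$. The class
$$
\alpha=\sum_{i<j}(z_i,z_j)\in\Br(K)
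$$
pulls back to a non-zero element of $\Br(\tilde X)$.
\end{proposition}

\begin{proof}
Let $D$ be a prime divisor on $Q$ or on $\tilde X$, with local equation $t$.
Write $z_i=t^{v_i}w_i$, where $v_i=v_D(z_i)$. Then modulo squares
\begin{equation}\label{eq:residue}
\partial_D\alpha=\prod_i (w_i\vert_D)^{\sum_{j\ne i}v_j}.
\end{equation}
This is trivial if all $v_i$ are equal. So on $Q$ the residues are trivial
except along the five distinct hyperplane sections $D_i=\{x_i=as\}$, which are
reduced and irreducible because $Q$ is smooth. By Lemma~\ref{lemma:e4}, modulo
squares we have
$$
\partial_{D_i}\alpha=\prod_{j\ne i}z_j\vert_{D_i}=f\vert_{D_i}.
$$
Since $f=u^2$ on $X$, the residues along all non-exceptional divisors of
$\tilde X$ are trivial. For the exceptional divisor over $P$ we have
$v_4=v_5=0$, and $v_1=v_2=v_3$ by symmetry. So~\eqref{eq:residue} reduces to a
power of $z_4z_5$, which is a non-zero constant on this divisor. The same
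applies to the other nodes. Hence the pull-back of $\alpha$ lies in
$\Br(\tilde X)$.

Call a prime divisor $D\subset Q$ \emph{odd} if $D\sim dH$ with $d$ odd. Such
a divisor is different from the irreducible surface $S\sim 4H$, so $v_D(f)$ is
even. We claim that $f_D=(ft^{-v_D(f)})\vert_D$ is not a square. Otherwise a
component $D'$ of $\tau^{-1}(D)$ maps birationally onto $D$, and
$H^2\cdot D'=2d$ is not divisible by $4$. This is impossible by
Corollary~\ref{corollary:factorial} and Lemma~\ref{lemma:cubics}(ii). In
particular, the five residues $\partial_{D_i}\alpha$ are non-trivial.

Now suppose that $\alpha$ vanishes over $K(\sqrt f)$, so that $\alpha=(f,g)$.
For an odd divisor $D$ we get $\partial_D\alpha=f_D^{v_D(g)}$, which is
non-trivial exactly when $v_D(g)$ is odd. Thus the odd divisors that have odd
multiplicity in $\mathrm{div}(g)$ are precisely $D_1,\ldots,D_5$. It follows
that $\mathrm{div}(g)$ is linearly equivalent to an odd multiple of $H$, which
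is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}(iii)]
By Proposition~\ref{proposition:Brauer} and Lemma~\ref{lemma:cubics}(i), the
group $H^3(\tilde X,\Z)$ has non-zero torsion. The threefolds $X_{\mu,\nu}$
form a flat projective family over $\C^2$ with smooth general fiber, and $X$
is a nodal fiber. So Theorem~\ref{theorem:Voisin} applies.
\end{proof}

\section{The irreducible representation}
\label{section:irreducible}

In this section $X=X_{irr}$. The group $\SS_6$ acts on $X$ by permuting the
$y_i$. The branch surface is $Z_6$, and its singular locus is $\Xi$ by
Lemma~\ref{lemma:real}.

\begin{lemma}\label{lemma:member}
The threefold $X$ is isomorphic to some $X_{\mu,\nu}$ such that
$\Sing(S_{\mu,\nu})$ is one orbit of type $(2,2,1)$ with distinct $a,b,c$. In
particular, $X$ is nodal.
\end{lemma}

\begin{proof}
Put $x_i=y_i+y_6/5$ for $1\le i\le 5$, and $s=\sqrt{-6/5}\,y_6$. On the
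hyperplane $\sigma_1(y)=0$ we have $\sigma_1(x)=0$ and
$\sigma_2(y)=\sigma_2(x)-s^2$. The form $\sigma_4(y)$ is symmetric in the
$x_i$ and congruent to $\sigma_4(x)$ modulo $s$, so on the quadric it equals
some $f_{\mu,\nu}$. If we normalize the points of $\Xi$ by $y_6=1$, then
$(y_1,\ldots,y_5)$ runs through the permutations of
$(\omega,\omega,\omega^2,\omega^2,1)$. This gives the first assertion, and
Lemma~\ref{lemma:node} gives the second.
\end{proof}

\begin{lemma}\label{lemma:five}
The space $\CC_\Xi$ is a five-dimensional irreducible representation
of~$\A_6$.
\end{lemma}

\begin{proof}
The cubics $y_i^3-y_j^3$ vanish on $\Xi$ and span such a representation. So it
is enough to show that $H^0(\OO_Q(3))/\CC_\Xi$ has dimension at least~$25$.
Consider the forms
\begin{gather*}
\sigma_3(y),\qquad (y_1-y_2)(y_3-y_4)(y_5-y_6),\\
(y_1-y_2)(y_3-y_4)(y_1+y_2+y_3+y_4),\qquad (y_1-y_2)(y_1-y_3)(y_2-y_3).
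\end{gather*}
They generate irreducible representations of $\SS_6$ of dimensions $1$, $5$,
$9$, $10$. Indeed, the second and the fourth are the Specht polynomials of the
partitions $(3,3)$ and $(4,1,1)$, see e.g.~\cite[Problem~4.47]{FH}. The third
is the image of the Specht polynomial $(y_1-y_2)(y_3-y_4)$ of the partition
$(4,2)$ under the equivariant operator $\sum y_i^2\,\partial/\partial y_i$.
None of the four forms vanishes at
$P_0=(1:\omega:\omega^2:1:\omega:\omega^2)$. Hence these four non-isomorphic
representations embed into the quotient, and $1+5+9+10=25$.
\end{proof}

We can now use the argument of~\cite[\S3]{Be13}.

\begin{proposition}\label{proposition:Jacobian}
Let $\tilde X$ be the blow up of the nodes of $X$. Then $J(\tilde X)$ is not a
product of Jacobians of curves.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lemma:cubics}(i) and~\ref{lemma:five}, the variety
$J(\tilde X)$ has dimension $5$, and $\A_6$ acts irreducibly on its tangent
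space. Suppose that it is a product of Jacobians of curves of positive genus.
The factors are uniquely determined~\cite[Corollary~3.23]{CG}, so $\A_6$
permutes them. There are at most five of them, so each is invariant. By
irreducibility, $J(\tilde X)$ is the Jacobian of one curve $C$ of genus $5$.
By the Torelli theorem, $\mathrm{Aut}(C)$ has index at most two in the
automorphism group of the polarized Jacobian, and thus contains $\A_6$. This
contradicts the Hurwitz bound, since $360>84\cdot 4$.
\end{proof}

Proposition~\ref{proposition:Jacobian} and Theorem~\ref{theorem:CG} give
Theorem~\ref{theorem:main}(iv). They also settle the case left open
in~\S\ref{section:permutation}.

\begin{corollary}\label{corollary:30}
There are only finitely many pairs $(\mu,\nu)$ such that $S_{\mu,\nu}$ has a
singular point of type $(2,2,1)$ and $X_{\mu,\nu}$ is rational.
\end{corollary}

\begin{proof}
The points $P=(a,a,b,b,c)$ of $Q^o$ form a smooth irreducible affine
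conic~$\Gamma$. The pairs for which $S_{\mu,\nu}$ has a singular point of this
type are the values of the non-constant map
$$
\Gamma\to\C^2,\qquad \mu=-c/6,\quad \nu=-\varphi_\mu(P).
$$
Let $B\subset\Gamma$ be the set of points $P$ such that $a,b,c$ are distinct
and $\Sing(S_{\mu,\nu})$ is exactly the orbit of $P$. The complement of $B$ is
finite by Proposition~\ref{proposition:one-orbit}. By
Lemma~\ref{lemma:member}, some point of $B$ corresponds to $X_{irr}$.

Over $B$ the singular points are nodes by Lemma~\ref{lemma:node}, and they
form $30$ disjoint sections of $Q\times B\to B$. Blow up these sections, and
take the double cover branched over the proper transform of the family of
surfaces $S_{\mu,\nu}$. We obtain a smooth projective family over $B$ whose
fibers are the blow ups of the nodes of the threefolds $X_{\mu,\nu}$. By
Theorem~\ref{theorem:CG} and Proposition~\ref{proposition:Jacobian}, its
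rational fibers lie over a proper closed subset of the irreducible curve $B$.
\end{proof}

Since $\EE$ is finite, Theorem~\ref{theorem:main}(ii) follows from
Corollaries~\ref{corollary:factorial} and~\ref{corollary:30}.

\end{document}
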